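\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}

\newcommand{\sat}{{\rm sat}}
\newcommand{\mc}{\mathcal}
\newcommand{\F}{\mathcal{F}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\X}{\mathcal{X}}

\newenvironment{pfct}[1]{\noindent{\bf Proof of #1.\,}}{\hfill$\Box$ \\}

\begin{document}
\title[Chain components and bounded poset saturation]{Chain components and bounded induced poset saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a finite poset $\mc{P}$, let $\sat^*(n,\mc{P})$ be the least size of a maximal family of subsets of $[n]$ with no induced copy of $\mc{P}$. Two central problems are to decide when this function is bounded and whether it is always $O(n)$.

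We prove that $\sat^*(n,\mc{P})=O(1)$ whenever some component of $\mc{P}$ is a chain with at least three points, regardless of the other components. For a chain component with one or two points we prove $\sat^*(n,\mc{P})=O(n)$, which is best possible. We also disprove the conjecture of Keszegh, Lemons, Martin, P\'alv\"olgyi and Patk\'os that adding a greatest element to a poset never affects whether $\sat^*$ is bounded. The main tool is a new necessary and sufficient condition for boundedness.
\end{abstract}

\section{Introduction}\label{sec:intro}

All posets in this paper are finite. The \emph{Boolean lattice} $\B_n$ consists of the subsets of $[n]=\{1,\ldots,n\}$, ordered by inclusion. A \emph{copy} of a poset $\mc{P}$ always means an induced copy, so both comparability and incomparability must be preserved. A family with no copy of $\mc{P}$ is \emph{$\mc{P}$-free}.

We write $\C_k$ and $\mc{A}_k$ for the chain and the antichain with $k$ points. The \emph{height} of a poset is the number of points in a longest chain. The \emph{disjoint union} $\mc{P}+\mc{Q}$ has no relations between its two parts, and $m\C_k$ is the disjoint union of $m$ copies of $\C_k$. A \emph{component} of a poset is a connected component of its comparability graph. Finally, $\dot{\mc{P}}$ is obtained from $\mc{P}$ by adding one point above all the others.

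Gerbner et al.~\cite{Gerbner} began the study of saturation in $\B_n$. The induced version is due to Ferrara et al.~\cite{Ferrara}.

\begin{defn}
A family $\F\subseteq\B_n$ is \emph{induced-$\mc{P}$-saturated} if it is $\mc{P}$-free and no larger subfamily of $\B_n$ containing it is $\mc{P}$-free. The smallest size of such a family is denoted $\sat^*(n,\mc{P})$.
\end{defn}

Much of the early work concerned individual posets. Martin, Smith and Walker~\cite{MSW} gave lower bounds for the diamond and for antichains, and these cases were later settled by Ivan and Jaffe~\cite{IJdiamond} and by Bastide, Groenland, Jacob and Johnston~\cite{BGJJ}. For an arbitrary poset, Keszegh et al.~\cite{KLMPP} showed that $\sat^*(n,\mc{P})$ is either bounded or at least $\log_2 n$. Freschi, Piga, Sharifzadeh and Treglown~\cite{FPST} raised the second alternative to order $\sqrt{n}$. Bastide, Groenland, Ivan and Johnston~\cite{BGIJ} proved a polynomial upper bound whose degree depends on $\mc{P}$.

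Two problems stand out; see~\cite{IJgluing}. One is the conjecture that $\sat^*(n,\mc{P})=O(n)$ for every $\mc{P}$. The other is to understand which posets have bounded saturation number. Small examples show how delicate the second problem is.

\begin{thm}[Keszegh et al.~\cite{KLMPP}]\label{thm:KLMPP}
For $n$ sufficiently large, $n+2\leq\sat^*(n,2\C_2)\leq 2n$. On the other hand, the posets $\C_2+\C_1$, $\C_2+\mc{A}_2$, $\C_3+\C_1$ and $3\C_2$ have bounded induced saturation number.
\end{thm}

Ji, Patk\'os, Yokoyama and Yue~\cite{JPYY} studied disjoint unions of chains further. They obtained a linear upper bound when the chains have equal length, and a constant bound for an infinite family of examples. Closest to the present work is the following result.

\begin{thm}[Ivan and Jaffe~\cite{IJgluing}]\label{thm:IJ}
If $\W$ has a least and a greatest element, then $\sat^*(n,\C_1+\W)=O(n)$. Consequently, every poset can be turned into one with at most linear saturation number by adding at most three points.
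\end{thm}

Our main result requires no assumption on $\W$.

\begin{thm}\label{thm:main}
Let $\W$ be any poset.
\begin{enumerate}[(a)]
\item If $k\geq 3$, then $\sat^*(n,\C_k+\W)=O(1)$.\label{it:bounded}
\item If $k\in\{1,2\}$, then $\sat^*(n,\C_k+\W)=O(n)$.\label{it:linear}
\end{enumerate}
\end{thm}

Thus one extra point makes the saturation number of any poset at most linear, and three extra points make it bounded. In particular, $2\C_k$ has bounded saturation number for every $k\geq 3$, in contrast with $2\C_2$. The posets $2\C_2$ and $\C_1+\C_1$ show that the threshold in {\it(\ref{it:bounded})} and the order of magnitude in {\it(\ref{it:linear})} cannot be improved. For the latter poset, the saturated families are the full chains.

If $\mc{P}$ has no greatest element, then every induced-$\mc{P}$-saturated family contains $[n]$ and is therefore induced-$\dot{\mc{P}}$-saturated. This motivated the following conjecture, which is also discussed in~\cite{IJgluing}.

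\begin{conj}[Keszegh et al.~\cite{KLMPP}]\label{conj:dot}
For every poset $\mc{P}$, the function $\sat^*(n,\mc{P})$ is bounded if and only if $\sat^*(n,\dot{\mc{P}})$ is bounded.
\end{conj}

By Theorem~\ref{thm:KLMPP}, our second result gives a counterexample.

\begin{thm}\label{thm:dot}
If $\mc{P}=2\C_2$, then $\sat^*(n,\dot{\mc{P}})=O(1)$. Hence Conjecture~\ref{conj:dot} is false.
\end{thm}

Section~\ref{sec:criterion} establishes the criterion for boundedness that underlies both theorems. Theorem~\ref{thm:main} is proved in Section~\ref{sec:chains}, and Theorem~\ref{thm:dot} in Section~\ref{sec:dot}.

\section{A criterion for bounded saturation}\label{sec:criterion}

Small saturated families are usually built around a large block of the ground set that no member splits. This idea appears for chains in~\cite{Gerbner,Morrison}. It is known~\cite{Ferrara,KLMPP} that boundedness is equivalent to the existence of a \emph{saturated} family with such a block. We show that a much smaller and generally unsaturated family is enough.

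Write the ground set as a disjoint union $K\cup H$ with $|H|\geq 2$. A family $\F$ is \emph{$K$-based} if each member is either \emph{low}, meaning disjoint from $H$, or \emph{high}, meaning that it contains $H$. A set $S$ is \emph{$K$-generic} if $\emptyset\neq S\cap H\neq H$. We then say that $S$ lies \emph{over} $S\cap K$.

A $K$-generic set over $X$ is above the low members contained in $X$, is below the high members containing $X$, and is incomparable with all other members. Hence all $K$-generic sets over $X$ have the same relations to $\F$, and these relations do not depend on $|H|$. If $K\subseteq K'$, then every $K$-based family is $K'$-based and every $K'$-generic set is $K$-generic.

A set $S\notin\F$ is \emph{blocked} by $\F$ if $\F\cup\{S\}$ contains a copy of $\mc{P}$. A blocked set belongs to no $\mc{P}$-free family containing $\F$. Every $\mc{P}$-free family extends to a saturated one, so
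\begin{equation}\label{eq:unblocked}
\sat^*(n,\mc{P})\leq\bigl|\{S\subseteq[n]: S\text{ is not blocked by }\F\}\bigr|
\end{equation}
whenever $\F\subseteq\B_n$ is $\mc{P}$-free.

\begin{defn}
A nonempty chain $C$ in $\mc{P}$ is a \emph{chain module} if every point outside $C$ is below all of $C$, above all of $C$, or incomparable with all of $C$. A \emph{frame} for $C$ in a family $\F$ is an induced embedding $\varphi:\mc{P}-C\to\F$. A set $S$ \emph{fits} $\varphi$ if, for every $p\in\mc{P}-C$, the set $\varphi(p)$ is strictly below $S$, strictly above $S$, or incomparable with $S$, according to the relation of $p$ to $C$.
\end{defn}

A frame for $C$, together with any chain of $|C|$ sets that fit it, forms a copy of $\mc{P}$. Every single point is a chain module, and a set outside a $\mc{P}$-free family is blocked exactly when it fits a frame for a single point.

The next lemma converts fitting a frame into being blocked. Its proof is greedy, in the spirit of the colex process of~\cite{KLMPP}. The key feature is that a failed greedy step is as useful as a successful one.

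\begin{lem}\label{lem:key}
Let $\F$ be $\mc{P}$-free and $K$-based, and let $\varphi$ be a frame in $\F$ for a chain module with $k$ points. Suppose that $|H|\geq k+1$, and let $Z\subseteq H$ have $k-1$ elements. Let $\X\subseteq 2^K$ be such that the $K$-generic sets over each $X\in\X$ fit $\varphi$. Then there is a $\mc{P}$-free, $(K\cup Z)$-based family $\F'\supseteq\F$ with the following properties.
\begin{enumerate}
\item Every $(K\cup Z)$-generic set $S$ with $S\cap K\in\X$ is blocked by $\F'$.\label{it:block}
\item Every $A\in\F'-\F$ fits $\varphi$ and satisfies $A\cap K\in\X$.\label{it:new}
\end{enumerate}
\end{lem}

\begin{proof}
Write $Z=\{z_1,\ldots,z_{k-1}\}$, and put $K_r=K\cup\{z_1,\ldots,z_r\}$ and $H_r=H-K_r$. We construct $\mc{P}$-free families $\F=\F_0\subseteq\F_1\subseteq\cdots\subseteq\F_{k-1}$, with $\F_r$ being $K_r$-based, that satisfy the following condition.
\begin{itemize}
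\item[$(*_r)$] Every $K_r$-generic set $S$ with $S\cap K\in\X$ is either blocked by $\F_r$ or forms a chain with $r$ members of $\F_r$ that fit $\varphi$.
\end{itemize}
Condition $(*_0)$ is trivial. Such a set $S$ itself fits $\varphi$, so $(*_{k-1})$ implies {\it(\ref{it:block})} for $\F'=\F_{k-1}$.

Suppose that $\F_r$ has been constructed and $r<k-1$. Let $z=z_{r+1}$. For each $X\subseteq K_r$ with $X\cap K\in\X$, define
\[
L_X=X\cup\{z\}\qquad\text{and}\qquad U_X=X\cup H_{r+1}.
\]
Both sets are $K_r$-generic over $X$, so both fit $\varphi$. Starting from $\F_r$, first consider the sets $L_X$ in order of nondecreasing size, and then the sets $U_X$ in order of nonincreasing size. Add each one unless it creates a copy of $\mc{P}$. The resulting family $\F_{r+1}$ is $\mc{P}$-free and $K_{r+1}$-based, and its new members satisfy {\it(\ref{it:new})}.

To verify $(*_{r+1})$, let $S$ be $K_{r+1}$-generic with $S\cap K\in\X$, and put $X=S\cap K_r$. We may assume that $S$ is not blocked by $\F_r$. Then $S$ forms a chain with $r$ members of $\F_r$ that fit $\varphi$. The sets $S$, $L_X$ and $U_X$ have the same relations to $\F_r$.

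In the case where $z\in S$, we have $L_X\subsetneq S$. If $L_X$ was added, then it extends the chain, as required. Suppose that it was rejected. Each set added before it has the form $L_Y$ with $Y\neq X$ and $|Y|\leq|X|$. Such a set is below both $L_X$ and $S$ if $Y\subset X$, and is incomparable with both otherwise. Thus $S$ can replace $L_X$ in the copy of $\mc{P}$ that caused the rejection, and $S$ is blocked.

In the case where $z\notin S$, we have $S\subsetneq U_X$. If $U_X$ was added, then it extends the chain. Suppose that it was rejected. Every $L_Y$ contains $z$ and avoids $H_{r+1}$, so it is incomparable with both $U_X$ and $S$. Every $U_Y$ added before $U_X$ has $Y\neq X$ and $|Y|\geq|X|$. It is above both sets if $Y\supset X$, and is incomparable with both otherwise. Again $S$ can replace the rejected set, so $S$ is blocked.
\end{proof}

\begin{thm}\label{thm:criterion}
The function $\sat^*(n,\mc{P})$ is bounded if and only if there are a finite ground set $K\cup H$ with $|H|\geq 2$ and a $\mc{P}$-free, $K$-based family $\F$ such that every $K$-generic set fits some frame in $\F$.
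\end{thm}

\begin{proof}
Suppose that $\sat^*(n,\mc{P})$ is bounded. For large $n$, a smallest saturated family $\F$ has $2^{|\F|}<n$, so some two elements lie in exactly the same members of $\F$. Let $H$ consist of these two elements. Every $K$-generic set lies outside $\F$. It is therefore blocked, and so it fits a frame for a single point.

Conversely, suppose that $\F$ is given. Enlarge $H$ so that the ground set has $n$ elements. This preserves the hypotheses, and the list of frames in $\F$ does not depend on $n$. Apply Lemma~\ref{lem:key} once for each frame on this list, each time to the current family and the current set $K$. Each time, let $\X$ consist of all subsets of the current $K$ over which the generic sets fit that frame. For large $n$ we obtain a set $K'$, of size independent of $n$, and a $\mc{P}$-free family that blocks every $K'$-generic set. By \eqref{eq:unblocked}, $\sat^*(n,\mc{P})\leq 2^{|K'|+1}$.
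\end{proof}

\section{Induced-$(\C_k+\W)$-saturated results}\label{sec:chains}

Throughout this section $\mc{P}=\C_k+\W$. A frame for the component $\C_k$ is simply a copy of $\W$, and a set fits it when it is incomparable with every member of that copy. If $\W$ is empty, Theorem~\ref{thm:criterion} applies with $\F=\emptyset$, so we assume that $\W$ is nonempty. We call two subposets \emph{unrelated} if every point of one is incomparable with every point of the other.

To apply Theorem~\ref{thm:criterion}, we need copies of $\W$ such that no generic set is related to all of them. The difficulty is that $\W$ may contain long chains, and a chain with $k$ points in one copy must not be unrelated to another copy. We therefore arrange the copies around a cycle.

\begin{lem}\label{lem:cycle}
Let $k\geq 3$ and let $h$ be the height of $\mc{P}$. There is a $\mc{P}$-free poset $\Gamma$ that is partitioned into copies $\W_s$ of $\W$, indexed by $s\in\mathbb{Z}_h$, such that no point of $\W_{s+1}$ is below a point of $\W_s$.
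\end{lem}

\begin{proof}
Define the \emph{rank} $\rho(w)$ of $w\in\W$ to be the largest number of points in a chain of $\W$ with top $w$. Then $1\leq\rho(w)\leq h$. Take $h$ disjoint copies $\W_s$ of $\W$, each with its own order and ranks. For $x\in\W_s$ and $y\in\W_{s+d}$, where $1\leq d\leq h-1$, declare
\begin{equation}\label{eq:cross}
x<y\quad\text{if and only if}\quad\rho(y)\geq\rho(x)+d+1.
\end{equation}
We call these \emph{cross relations}, of \emph{length} $d$.

Every relation increases the rank. Composing a cross relation with a relation inside one copy gives a cross relation. Two consecutive cross relations, of lengths $d$ and $d'$, increase the rank by at least $d+d'+2$. This forces $d+d'<h$, so their composition is a cross relation of length $d+d'$. Hence we have defined a poset $\Gamma$. There is no cross relation of length $h-1$, so no point of $\W_{s+1}$ is below a point of $\W_s$.

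We need two observations.
\begin{enumerate}[(i)]
\item Every chain of $\Gamma$ with $h$ points lies in a single $\W_s$.\label{it:long}
\item If $A\subseteq\W_s$ is a chain with $h$ points, then every chain $B$ of $\Gamma$ that has at least three points and is unrelated to $A$ also lies in $\W_s$.\label{it:short}
\end{enumerate}
Item \eqref{it:long} holds because the ranks along such a chain must be $1,\ldots,h$, while a cross relation increases the rank by at least $2$.

For item \eqref{it:short}, suppose that $B$ contains a point $y\in\W_{s+d}$ with $1\leq d\leq h-1$. Since $y$ is not above the point of rank $1$ in $A$, we have $\rho(y)\leq d+1$. Since $y$ is not below the point of rank $h$ in $A$, we have $h<\rho(y)+(h-d)+1$. Therefore
\[
\rho(y)\in\{d,d+1\}.
\]
By \eqref{eq:cross}, this makes $y$ incomparable with every point of $\W_s$. Thus all of $B$ lies outside $\W_s$, and the displayed condition applies to each of its points.

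Now let $y<y'$ be points of $B$, with $y\in\W_{s+d}$ and $y'\in\W_{s+d'}$. The displayed condition gives $\rho(y')-\rho(y)\leq d'-d+1$. If $d'<d$, then \eqref{eq:cross} requires $\rho(y')-\rho(y)\geq h+d'-d+1$, which is impossible. If $d'\geq d$, then $\rho(y')-\rho(y)\geq d'-d+1$, so $\rho(y)=d$ and $\rho(y')=d'+1$. No point of $B$ can therefore lie strictly between two others. This contradiction proves \eqref{it:short}.

It remains to show that $\Gamma$ is $\mc{P}$-free. If $\W$ has height less than $h$, then so does $\Gamma$, and we are done. Otherwise, for a poset $\mc{Q}$, let $N(\mc{Q})$ count the ordered pairs $(A,B)$ of unrelated chains in $\mc{Q}$ with $|A|=h$ and $|B|=k$. A longest chain of $\W$ is unrelated to the component $\C_k$, so $N(\mc{P})>N(\W)$.

Suppose that $\Gamma$ contains a copy of $\mc{P}$, and let $B_0$ be the image of the component $\C_k$. The image of $\W$ contains a chain with $h$ points. By \eqref{it:long} and \eqref{it:short}, this chain and $B_0$ lie in the same $\W_s$. Every chain with $h$ points in the copy of $\mc{P}$ is either equal to $B_0$ or unrelated to it. By \eqref{it:long} and \eqref{it:short} again, all these chains lie in $\W_s$. A final application of \eqref{it:short} shows that every pair counted by $N(\mc{P})$ in this copy lies in $\W_s$. Hence $N(\mc{P})\leq N(\W)$, a contradiction.
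\end{proof}

\begin{pfct}{Theorem~\ref{thm:main}{\it(\ref{it:bounded})}}
Let $\Gamma$ be given by Lemma~\ref{lem:cycle}. Let $K$ consist of the points of $\Gamma$ and of new elements $u_1,\ldots,u_{h-1}$. Let $H$ be a further set with at least two elements. Put $U_0=U_h=H$, and $U_s=\{u_s\}$ for $1\leq s\leq h-1$. Represent each $y\in\Gamma$ by the set
\[
F_y=\{x\in\Gamma:x\leq y\}\ \cup\ \bigcup\{U_s: x\leq y\text{ for some }x\in\W_s\}.
\]
Then $F_x\subseteq F_y$ if and only if $x\leq y$. Hence $\F=\{F_y:y\in\Gamma\}$ is $\mc{P}$-free, and it is $K$-based. If $y\in\W_s$, then $F_y$ contains $U_s$ and, by Lemma~\ref{lem:cycle}, is disjoint from $U_{s+1}$.

Let $S$ be $K$-generic. It meets $U_h$, so there is a least $s\in\{0,\ldots,h-1\}$ such that $S$ meets $U_{s+1}$. We have $U_s\not\subseteq S$: this follows from genericity if $s=0$, and from the choice of $s$ otherwise. Consequently $S$ is incomparable with $F_y$ for every $y\in\W_s$, so it fits a frame. Theorem~\ref{thm:criterion} completes the proof.
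\end{pfct}

For shorter chains we place the copies of $\W$ along a line instead. The case $k=1$ adapts the stacking of Boolean lattices used by Ivan and Jaffe to prove Theorem~\ref{thm:IJ}. Write $w=|\W|$. If $Z$ has at least $w$ elements and $Y$ is disjoint from $Z$, identify $\W$ with a subset of $Z$ and define
\[
\W(Y,Z)=\bigl\{Y\cup\{v\in\W:v\leq u\}:u\in\W\bigr\}.
\]
This is a copy of $\W$ whose members strictly contain $Y$ and lie in $Y\cup Z$.
\smallskip

\begin{pfct}{Theorem~\ref{thm:main}{\it(\ref{it:linear})}}

\noindent{\bf The case $k=1$:}
Partition $[n]$ into blocks $Z_1,\ldots,Z_m$, each of size between $w$ and $2w$. Let $\F$ be the union of the families
\[
\W_t=\W(Z_1\cup\cdots\cup Z_{t-1},Z_t),\qquad 1\leq t\leq m.
\]
Members of different $\W_t$ are comparable. In a copy of $\mc{P}$, every member would therefore lie in the same $\W_t$ as the isolated point. This is impossible because $|\W_t|<|\mc{P}|$, so $\F$ is $\mc{P}$-free.

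If $S$ omits an element of a block before $Z_t$ and contains an element of a block after $Z_t$, then $S$ is unrelated to $\W_t$ and is blocked. So if $S\neq[n]$ is not blocked and $Z_s$ is the first block it does not contain, then $S$ avoids every block after $Z_{s+1}$. At most $m2^{4w}+1$ sets are not blocked, and \eqref{eq:unblocked} gives the result.

\medskip
\noindent{\bf The case $k=2$:}
By the previous case, we may assume that $\mc{P}$ has no isolated point. We construct sets $K_0\subset K_1\subset\cdots$ and families $\F_1\subseteq\F_2\subseteq\cdots$, starting from $K_0=\emptyset$, $K_1=\{1\}$ and $\F_1=\emptyset$. We maintain the following conditions:
\begin{itemize}
\item $\F_t$ is $\mc{P}$-free and $K_t$-based, and
\item the high members of $\F_t$ form an antichain, and none of them contains $K_{t-1}$.
\end{itemize}

Suppose that at least $w+3$ elements lie outside $K_t$. Choose a set $Z$ of $w$ of them, and let $\W_t=\W(K_t,Z)$. Each member of $\W_t$ is above every low member of $\F_t$ and incomparable with every high member.

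We claim that $\F_t\cup\W_t$ is $\mc{P}$-free. A copy of $\mc{P}$ would have to use a member of $\W_t$. If it also used a low member of $\F_t$, then all its members other than the high ones would lie in one component. Any other component would consist of high members and so would be an isolated point. This is impossible, since $\mc{P}$ is disconnected and has no isolated point. Thus the copy uses no low member of $\F_t$. Any high member would now be isolated in the copy, so the copy lies in $\W_t$, which is too small. This proves the claim.

Apply Lemma~\ref{lem:key} to $\F_t\cup\W_t$, with $K=K_t\cup Z$, the frame $\W_t$, and
\[
\X=\{X\subseteq K: K_{t-1}\subseteq X\text{ and }K_t\not\subseteq X\}.
\]
The $K$-generic sets over these $X$ are unrelated to $\W_t$, as the lemma requires. We obtain a set $K_{t+1}=K\cup\{z\}$ and a $\mc{P}$-free, $K_{t+1}$-based family $\F_{t+1}$.

The new high members fit the frame, so no two of them are comparable. They contain $K_{t-1}$, omit $z$, and do not contain $K_t$. The old high members contain $z$ and do not contain $K_{t-1}$. Hence old and new high members are incomparable, and both conditions are maintained.

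Continue until fewer than $w+3$ elements lie outside the current set $K_m$, and consider a set $S$ not blocked by $\F_m$. There are only $O(1)$ sets containing $K_{m-1}$. For any other $S$, choose $t\leq m-1$ with $K_{t-1}\subseteq S$ and $K_t\not\subseteq S$. By Lemma~\ref{lem:key}{\it(\ref{it:block})}, the set $S$ is not $K_{t+1}$-generic. Since $|K_{t+1}-K_{t-1}|\leq 2w+2$, this leaves at most $2^{2w+3}$ possibilities for each $t$. As $m\leq n$, inequality \eqref{eq:unblocked} completes the proof.
\end{pfct}

\section{Adding a greatest element}\label{sec:dot}

Let $\mc{P}=2\C_2$. Each of its two chains is a chain module of $\dot{\mc{P}}$. A frame consists of three sets $A\subsetneq B\subsetneq T$, and a set fits it if it is strictly below $T$ and incomparable with both $A$ and $B$. A $\dot{\mc{P}}$-free family may contain $2\C_2$, provided that no member lies above the whole copy. Our construction uses four maximal members to exploit this freedom.
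\smallskip

\begin{pfct}{Theorem~\ref{thm:dot}}
Let $K=\{a,b,x,y\}$. We denote unions by juxtaposition, so that $axH$ means $\{a,x\}\cup H$. Let $\F$ be the $K$-based family consisting of the twelve sets
\[
a,\quad b,\quad axy,\quad bxy,\quad H,\quad axH,\quad byH,\quad abH,
\]
\[
axyH,\quad bxyH,\quad abxH,\quad abyH.
\]
This family is invariant under the symmetry that exchanges $a$ with $b$ and $x$ with $y$. Its maximal members are the four sets in the second line.

To see that $\F$ is $\dot{\mc{P}}$-free, it suffices by symmetry to show that there is no copy of $2\C_2$ strictly below $bxyH$ or strictly below $abyH$.
\begin{itemize}
\item The members strictly below $bxyH$ are $b$, $H$, $bxy$ and $byH$. The only non-minimal ones are $bxy$ and $byH$. The only member below $bxy$ is $b$, and it is also below $byH$.
\item The members strictly below $abyH$ are $a$, $b$, $H$, $byH$ and $abH$. The only non-minimal ones are $byH$ and $abH$. The members below $byH$ are $b$ and $H$, and both are also below $abH$.
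\end{itemize}
In $2\C_2$, each upper point is above a point that the other upper point is not above. Hence neither list contains a copy.

Now let $S$ be $K$-generic over $X$. If $X=K$, then $S$ is above the copy of $2\C_2$ formed by $a\subset axy$ and $b\subset bxy$. So $S$ is blocked, and it fits a frame for a single point. If $X\neq K$, then $S$ fits the frame given in the following table.

\begin{center}
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{l|l}
Condition on $X$ & Frame $A\subset B\subset T$\\ \hline
$x,y\in X$ and $a\notin X$ & $H\subset byH\subset bxyH$\\
$x,y\in X$ and $b\notin X$ & $H\subset axH\subset axyH$\\
$x\in X$ and $y\notin X$ & $H\subset abH\subset abxH$\\
$y\in X$ and $x\notin X$ & $H\subset abH\subset abyH$\\
$x,y\notin X$ and $a\in X$ & $H\subset byH\subset abyH$\\
$x,y\notin X$ and $b\in X$ & $H\subset axH\subset abxH$\\
$X=\emptyset$ & $b\subset bxy\subset bxyH$
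\end{tabular}
\end{center}

Indeed, in every row $X\cup H\subseteq T$, so $S\subsetneq T$. In the first six rows, $X\not\subseteq B$ and $A=H\not\subseteq S$. In the last row, $S$ meets $H$, which $B$ avoids, and $S$ omits $b$. Thus $S\not\subseteq B$ and $A\not\subseteq S$ in every row, so $S$ is incomparable with both $A$ and $B$.

The rows cover every $X\neq K$. By Theorem~\ref{thm:criterion}, $\sat^*(n,\dot{\mc{P}})$ is bounded.
\end{pfct}

\section{Conclusion}

Theorem~\ref{thm:main} confirms the conjectured linear upper bound for every poset with a chain component, and gives a constant bound whenever that component has at least three points. We have not proved the linear bound for all posets. Nor is Theorem~\ref{thm:criterion} a decision procedure, since it places no bound on $|K|$.

The most immediate open case is that of a component with two points. For which $\W$ is $\sat^*(n,\C_2+\W)$ bounded? Lemma~\ref{lem:cycle} does not extend to $k=2$, because observation \eqref{it:short} in its proof can fail for a chain with two points. It would also be interesting to determine all posets that, like $2\C_2$, change from unbounded to bounded when a greatest element is added.

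\end{document}
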